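\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{On the longest borders in a Christoffel class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bugeaud and Reutenauer on the longest border of a conjugate of a Christoffel word, and of the Ostrowski parametrization in which it is stated. The question is reduced to deciding when an interval avoids an arithmetic progression.

\smallskip\noindent
{\bf Keywords:} Christoffel word, border, period, Ostrowski numeration
\end{abstract}

\section{Introduction}

Christoffel words go back to a note of 1875 \cite{C}. They are the finite counterparts of Sturmian words, and accounts of their theory are given in \cite{L,Re}. A Christoffel word has no border, that is, no nonempty proper prefix which is also a suffix. Its other conjugates do have borders, and finding the longest one amounts to finding the smallest period. These periods were computed by Lapointe \cite{La}; related sets of periods are studied by Currie and Saari \cite{CS} and by Heged\"us and Nagy \cite{HN}.

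Bugeaud and Reutenauer \cite{BR}, building on work of Bugeaud and Laurent \cite{BL}, obtained two theorems on these conjugates.

1. The conjugates are parametrized by Ostrowski representations, through a recursion which generalizes that of standard words \cite[Theorem 7.3]{BR}.

2. The longest border of a conjugate can be read, as a word, from its greedy digits. The answer is divided into seven cases \cite[Theorem 8.1]{BR}.

We reprove both theorems in full. The first takes one induction in the free group, given in Section \ref{construct}. The conjugating element is the one found in \cite{BR}, but we verify it directly, without composing automorphisms.

Our main concern is the second theorem, treated in Section \ref{borders}. Its proof in \cite{BR} locates all the occurrences of one word of the recursion inside the next, and rests on thirteen lemmas and corollaries. Here we count letters instead. In the periodic word defined by the class, a border of length $k$ corresponds to an interval on which the number of $b$'s in a sliding window of length $k$ is constant. This number takes two values, each on an arithmetic progression modulo the period, and a long interval cannot be jumped over by such a progression. This single observation (Lemma \ref{key}) gives the length of the longest border. The digits enter only at the end, to evaluate a quotient. We need no overlap or primitivity argument, no palindromes, no lazy representations, and no induction on borders.

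The one property of standard words that we use is classical: two consecutive ones commute up to an exchange of the last two letters \cite[Chapter 2]{L}. In other terms, a shift of the periodic word differs from it by one exchange per period; this idea appears in the work of Pirillo \cite{P}, Borel and Reutenauer \cite{BoR}, and Labb\'e and Reutenauer \cite{LR}. Reading repetitions from an orbit which avoids an interval is also a familiar method for Sturmian words; see Peltom\"aki \cite{Pe}, and \cite{GRS} for a recent use of rotations in the study of shortest borders. The lengths found below are those of \cite{La} and \cite[Corollary 8.3]{BR}, so the contribution is the proof. (For the content of \cite{La} we rely on the account in \cite{BR}.)

The next two sections fix the notation. No result of \cite{BR} or \cite{La} is used.

\section{Ostrowski numeration}\label{ostrowski}

Fix positive integers $a_1,\ldots,a_m$, with $m\ge1$. Put $b_1=a_1-1$, $b_i=a_i$ for $i\ge2$, and
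$$
q_{-1}=q_0=1,\qquad q_i=b_iq_{i-1}+q_{i-2}\quad(1\le i\le m).
$$
For $i\geq 0$ these are the denominators of the convergents of $[0,a_1,\ldots,a_m]$, as in \cite{BR}. We take $q_{-1}=1$ rather than $0$, so that the recursion is the same for all $i$. The sequence $(q_i)$ is nondecreasing, and consecutive terms are coprime.

Given integers $d_1,\ldots,d_m$, write
$$
N_j=d_1q_0+\cdots+d_jq_{j-1}\quad(0\le j\le m),\qquad N=N_m.
$$
This representation of $N$ is {\it legal} if $0\le d_i\le b_i$ for all $i$. It is {\it greedy} if, in addition, $d_{i-1}=0$ whenever $i\ge2$ and $d_i=b_i$. A sequence $d_1,\ldots,d_j$ is {\it alternating} if it is an initial segment of $0,b_2,0,b_4,\ldots$ or of $b_1,0,b_3,0,\ldots$.

The following facts are classical (see \cite{Fr}); a proof is included in the Appendix.

\begin{proposition}\label{greedy}
(i) In a greedy representation, $N_j\le q_j-1$ for $0\le j\le m$. Equality holds if and only if $j=0$ or $(d_1,\ldots,d_j)=(\ldots,0,b_{j-2},0,b_j)$.

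(ii) Every $N$ with $0\le N<q_m$ has exactly one greedy representation.
\end{proposition}

In particular, the two alternating sequences of length $m$, which are greedy, represent $q_m-1$ and $q_{m-1}-1$.

Define $\eps_j=1$ if $j\ge1$, $d_j=0$ and $d_1,\ldots,d_j$ is not alternating; otherwise let $\eps_j=0$.

\begin{lemma}\label{quotients}
In a greedy representation, for $1\le j\le m$,
$$
\Bigl\lceil\frac{N_j+1}{q_{j-1}}\Bigr\rceil=d_j+1,\qquad
\Bigl\lceil\frac{q_j-1-N_j}{q_{j-1}}\Bigr\rceil=b_j-d_j+\eps_{j-1}.
$$
\end{lemma}

\begin{proof}
The first formula holds because $0\le N_{j-1}<q_{j-1}$. For the second, write
$$
q_j-1-N_j=(b_j-d_j)q_{j-1}+R,\qquad R=(q_{j-2}-1)-N_{j-1}.
$$
Both terms of $R$ lie in $[0,q_{j-1})$, so $|R|<q_{j-1}$. It remains to see that $R>0$ exactly when $\eps_{j-1}=1$. If $j=1$ or $d_{j-1}\ge1$, then $R\le0$ and $\eps_{j-1}=0$. Otherwise $N_{j-1}=N_{j-2}$, and by Proposition \ref{greedy} (i) we have $R\ge0$, with equality if and only if $d_1,\ldots,d_{j-2},0$ is alternating.
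\end{proof}

\section{Conjugation and Christoffel words}\label{words}

Let $A=\{a,b\}$. The free monoid $A^*$ is viewed inside the free group $F(A)$. The {\it algebraic length} $|\cdot|$ is the homomorphism $F(A)\to\Z$ sending both letters to $1$. We write $|w|_b$ for the number of $b$'s in a word $w$; the {\it Slope} of $w$ is $|w|_b/|w|$.

Let $C$ be the map which moves the first letter of a word to its end. The {\it conjugates} of $w$ are the words $C^n(w)$. For words $g,v,w$ with $w$ nonempty,
\begin{equation}\label{conj}
gv=wg\quad\Longrightarrow\quad v=C^{|g|}(w).
\end{equation}
Indeed, $|v|=|w|$ and $gv^k=w^kg$ for all $k$, so that $gv$ is a prefix of $www\cdots$.

The {\it lower Christoffel words} are the components of the pairs obtained from $(a,b)$ by repeatedly replacing $(u,v)$ with $(u,uv)$ or $(uv,v)$. The {\it upper} ones are obtained in the same way with $(u,vu)$ and $(vu,v)$. This is the definition by morphisms used in \cite{BR}. Each rational number in $[0,1]$ is the Slope of exactly one lower and one upper Christoffel word \cite{Re}.

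\section{Parametrization of the conjugates}\label{construct}

As in \cite{BL,BR}, attach to integers $d_1,\ldots,d_m$ the elements of $F(A)$ given by
\begin{equation}\label{V}
V_{-1}=b,\qquad V_0=a,\qquad V_i=V_{i-1}^{b_i-d_i}V_{i-2}V_{i-1}^{d_i}\quad(1\le i\le m).
\end{equation}
When all digits are $0$ we write $M_i$ for $V_i$. Thus $M_i=M_{i-1}^{b_i}M_{i-2}$; these are standard words. Clearly $|V_i|=|M_i|=q_i$.

\begin{theorem}[{\cite[Theorem 7.3]{BR}}]\label{param}
For all integers $d_1,\ldots,d_m$, one has $V_m=g^{-1}M_mg$, where the element $g=M_{m-1}^{d_m}\cdots M_0^{d_1}$ has algebraic length $N$. If the digits are legal, then $V_m=C^N(M_m)$, and every conjugate of $M_m$ is obtained in this way. The two alternating sequences give the two Christoffel words of Slope $[0,a_1,\ldots,a_m]$.
\end{theorem}

\begin{proof}
Let $g_0=1$ and $g_i=M_{i-1}^{d_i}g_{i-1}$, so that $|g_i|=N_i$. We show by induction that
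$$
V_{i-1}=g_i^{-1}M_{i-1}g_i,\qquad V_i=g_i^{-1}M_ig_i.
$$
This is trivial for $i=0$. Assume it for $i-1$. The first equality follows because $M_{i-1}$ commutes with its powers, and the second from
$$
V_i=g_{i-1}^{-1}\,M_{i-1}^{b_i-d_i}M_{i-2}M_{i-1}^{d_i}\,g_{i-1}
=g_{i-1}^{-1}M_{i-1}^{-d_i}\,M_i\,M_{i-1}^{d_i}g_{i-1}.
$$
For legal digits, $g=g_m$ and $V_m$ are words, and (\ref{conj}) gives $V_m=C^N(M_m)$. All conjugates occur, by Proposition \ref{greedy} (ii).

For the last assertion we argue as in \cite{BR}. Arrange $V_{i-1},V_i$ as a pair $(u,v)$, with the word of even index first; the initial pair is $(a,b)$. For the digits $0,b_2,0,b_4,\ldots$, step $i$ of (\ref{V}) replaces $(u,v)$ with $(u,u^{b_i}v)$ or $(uv^{b_i},v)$, so $V_m$ is a lower Christoffel word. For $b_1,0,b_3,0,\ldots$, it replaces $(u,v)$ with $(u,vu^{b_i})$ or $(v^{b_i}u,v)$, so $V_m$ is an upper one. Finally, the numbers $p_i=|M_i|_b$ satisfy $p_0=0$, $p_1=1$ and $p_i=a_ip_{i-1}+p_{i-2}$ for $i\ge2$. Hence the Slope $p_m/q_m$ equals $[0,a_1,\ldots,a_m]$.
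\end{proof}

\section{Longest borders}\label{borders}

Throughout this section we assume that $q_m\ge2$, and we put
$$
q=q_m,\qquad r=q_{m-1},\qquad s=q-r.
$$
Then $b_m\ge1$, and $r,s$ are coprime positive integers. By Theorem \ref{param}, the word $C^N(M_m)$ is a Christoffel word for $N=r-1$ and for $N=q-1$.

\subsection{Statements}

We give the length of the longest border first, and then the border itself.

\begin{theorem}\label{length}
Let $0\le N<q-1$ and $N\ne r-1$. Then $C^N(M_m)$ has a border, and its longest border has length
$$
r\,\Bigl\lceil\frac{\min\{N-r+1,\ q-1-N\}}{r}\Bigr\rceil\quad\text{if }N>r-1,
\qquad
s\,\Bigl\lceil\frac{\min\{N+1,\ r-1-N\}}{s}\Bigr\rceil\quad\text{if }N<r-1.
$$
\end{theorem}

The two formulas express the same rule. The two Christoffel words cut the circle of conjugates into arcs of lengths $r$ and $s$. For a conjugate inside one arc, take its distance to the nearer end, and round it up to a multiple of the length of the other arc.

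For example, if $(a_1,a_2,a_3)=(2,1,3)$, then $M_3=abaabaabaab$, $r=3$ and $s=8$. The Christoffel words are at $N=2$ and $N=10$. The longest borders have lengths $8,8$ for $N=0,1$, and $3,3,3,6,3,3,3$ for $N=3,\ldots,9$.

\begin{theorem}\label{main}
Let $m\ge2$, let $d_1,\ldots,d_m$ be greedy, and suppose that $V_m$ is not a Christoffel word. Then $V_m$ has a border, and its longest border $B$ is as follows.

(a) If $d_m\ge1$, then $B=V_{m-1}^t$, where $t=\min\{d_m,\ b_m-d_m+\eps_{m-1}\}$.

(b) If $d_m=0$ and $b_m\ge2$, then $B=V_{m-1}^{b_m-1}V_{m-2}$.

(c) If $d_m=0$ and $b_m=1$, then $B=V_{m-2}^t$, where $t=\min\{d_{m-1}+1,\ b_{m-1}-d_{m-1}+\eps_{m-2}\}$.
\end{theorem}

Both theorems are proved in Section \ref{proofs}.

\subsection{Consequences}

Writing out the values of $\eps_{m-1}$ and $\eps_{m-2}$ gives the theorem in its original form.

\begin{corollary}[{\cite[Theorem 8.1]{BR}}]\label{seven}
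In Theorem \ref{main}, suppose that $m\ge3$ or $b_1\ge1$, and set $\ell=\min\{b_m-d_m,d_m\}$ and $h=\min\{b_{m-1}-d_{m-1},d_{m-1}+1\}$. Then $B$ is given by the table
$$
\begin{array}{lll}
\text{(i)}& d_m=b_m & V_{m-1}\\[2pt]
\text{(ii)}& 0<d_m<b_m,\quad 0<d_{m-1}<b_{m-1} & V_{m-1}^{\ell}\\[2pt]
\text{(iii)}& 0<d_m<b_m,\quad d_{m-1}=0 & V_{m-1}^{\ell}\text{ or }V_{m-1}^{\ell+1}\\[2pt]
\text{(iv)}& 0<d_m<b_m,\quad d_{m-1}=b_{m-1} & V_{m-1}^{\ell}\\[2pt]
\text{(v)}& d_m=0,\quad b_m\ge2 & V_{m-1}^{b_m-1}V_{m-2}\\[2pt]
\text{(vi)}& d_m=0,\quad b_m=1,\quad d_{m-1}<b_{m-1}\qquad & V_{m-2}^{h}\text{ or }V_{m-2}^{h+1}\\[2pt]
\text{(vii)}& d_m=0,\quad b_m=1,\quad d_{m-1}=b_{m-1} & V_{m-2}.
\end{array}
$$
In (iii), the exponent is $\ell+1$ exactly when $b_m-d_m<d_m$ and $d_1,\ldots,d_{m-1}$ is not alternating. In (vi), it is $h+1$ exactly when $m\ge3$, $d_{m-2}=0$, $b_{m-1}-d_{m-1}<d_{m-1}+1$ and $d_1,\ldots,d_{m-2}$ is not alternating.
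\end{corollary}

\begin{proof}
In (i) and (vii), the exponent $t$ of Theorem \ref{main} is at most $1$, and it is positive since $B$ is nonempty. In (ii) and (iv) we have $d_{m-1}\ge1$, because $b_{m-1}\ge1$; thus $\eps_{m-1}=0$. Cases (iii), (v) and (vi) restate (a), (b) and (c).
\end{proof}

The description of $B$ in \cite[Corollary 8.3]{BR} follows as well. By Theorem \ref{param}, we have $V_{m-1}=C^N(M_{m-1})$ in (a), since $N\equiv N_{m-1}\pmod{q_{m-1}}$, and likewise $V_{m-2}=C^N(M_{m-2})$ in (c). In (b), $B$ is the conjugate of index $N$ in the class of $a_1,\ldots,a_{m-1},a_m-1$. The exponents are given in terms of $N$ by Theorem \ref{length}.

\subsection{Proof of Theorems \ref{length} and \ref{main}}\label{proofs}

Identify $a$ with $0$ and $b$ with $1$. For a binary sequence $(x_i)_{i\in\Z}$ of period $q$ and for $k\ge1$, consider the window sums
$$
S_k(i)=x_{i-k}+\cdots+x_{i-1}.
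$$
We say that $S_k$ has its {\it defect} at $c$ if it is constant outside $c+q\Z$ and takes a different value on $c+q\Z$. All intervals below are intervals of integers.

The first lemma holds for any coprime positive integers $r,s$ with sum $q$.

\begin{lemma}\label{key}
Suppose that $S_r$ has its defect at $0$, and let $0<n<s$. The borders of length at least $r$ of the word $w=x_n\cdots x_{n+q-1}$ are its prefixes of length $er$, where
\begin{equation}\label{range}
e\ge1,\qquad (e-1)r<\min\{n,s-n\}.
\end{equation}
In particular, $w$ has a border, and the longest one has length $r\lceil\min\{n,s-n\}/r\rceil$.
\end{lemma}

\begin{proof}
Let $r\le k<q$. The suffix of length $k$ of $w$ is $x_{n-k}\cdots x_{n-1}$, and $S_k(i+1)-S_k(i)=x_i-x_{i-k}$. Hence $w$ has a border of length $k$ if and only if $S_k$ is constant on $I=[n,n+k]$.

Write $k\equiv er\pmod q$ with $0<e<q$. Windows of lengths $er$ and $k$ differ by whole periods, so $S_k(i)$ differs by a constant from
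$$
S_{er}(i)=S_r(i)+S_r(i-r)+\cdots+S_r(i-(e-1)r).
$$
The numbers $0,r,\ldots,(q-1)r$ represent each residue modulo $q$ once. Therefore $S_k$ takes one value on
$$
P=\{0,r,\ldots,(e-1)r\}+q\Z
$$
and a different value on the complement
$$
Q=\{er,\ldots,(q-1)r\}+q\Z=\{s,\ s-r,\ \ldots,\ s-(q-e-1)r\}+q\Z.
$$
So $w$ has a border of length $k$ if and only if $I$ avoids $P$ or avoids $Q$. Since $k\ge r$, {\it a progression with step $r$ or $-r$ which avoids $I$ stays on one side of $I$}.

Suppose that $I$ avoids $Q$. As $s>n$, the progression $s,s-r,\ldots,s-(q-e-1)r$ starts to the right of $I$, and stays there. Its last term then lies strictly between $k$ and $q$. But this term is congruent to $er$, hence to $k$, modulo $q$, a contradiction.

Suppose that $I$ avoids $P$. As $q\in P$ and $n<q$, we have $n+k<q$. The progression $0,r,\ldots,(e-1)r$ starts to the left of $I$, so $(e-1)r<n$. Thus $er<n+k<q$, which forces $k=er$. Now $n+k<q$ reads $(e-1)r<s-n$, and (\ref{range}) holds.

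Conversely, let $e$ satisfy (\ref{range}) and put $k=er$. Then $I$ lies strictly between $(e-1)r$ and $q$, so $k<q$ and $I$ avoids $P$.
\end{proof}

From now on, $(x_i)$ is the sequence of period $q$ with $x_0\cdots x_{q-1}=M_m$.

\begin{lemma}\label{defect}
The defect of $S_r$ is at $r-1$, and that of $S_s$ is at $-1$.
\end{lemma}

\begin{proof}
For $0\le j\le m$, the words $M_jM_{j-1}$ and $M_{j-1}M_j$ are $uab$ and $uba$, in some order, for some word $u$. This is clear for $j=0$, and follows by induction from
$$
M_jM_{j-1}=M_{j-1}^{b_j}\,(M_{j-2}M_{j-1}),\qquad
M_{j-1}M_j=M_{j-1}^{b_j}\,(M_{j-1}M_{j-2}).
$$
Take $j=m$, so that $|u|=q+r-2$. Since $M_{m-1}$ is a prefix of $M_m$, we have $M_mM_{m-1}=x_0\cdots x_{q+r-1}$. For $0\le i<q$, the prefixes of length $r+i$ of $M_mM_{m-1}$ and $M_{m-1}M_m$ are therefore
$$
x_0\cdots x_{r+i-1}\qquad\text{and}\qquad M_{m-1}\,x_0\cdots x_{i-1}.
$$
Their numbers of $b$'s differ by $S_r(r+i)-|M_{m-1}|_b$. These prefixes are equal for $i\le q-2$, and they are $ua$ and $ub$, in some order, for $i=q-1$. This proves the first assertion. The second follows from $S_s(i)+S_r(i-s)=|M_m|_b$ and $r-1+s\equiv-1\pmod q$.
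\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
We have $C^N(M_m)=x_N\cdots x_{N+q-1}$. If $N>r-1$, move the origin to $r-1$ and apply Lemma \ref{key} with $n=N-r+1$. If $N<r-1$, move the origin to $-1$ and apply it with $n=N+1$, exchanging $r$ and $s$. In both cases the hypothesis is supplied by Lemma \ref{defect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{param}, $V_m=C^N(M_m)$ and $N\ne r-1,q-1$. So Theorem \ref{length} gives $|B|$, and $B$ is the suffix of $V_m$ of that length.

(a) Here $N\ge r$. By Lemma \ref{quotients} with $j=m$, we get $|B|=tr$. Moreover $t\le d_m$, and $V_m$ ends with $V_{m-1}^{d_m}$.

(b) Here $N=N_{m-1}<r-1$. As $b_m\ge2$, we have $s>r$, so $|B|=s$. The suffix of length $s=q-r$ of $V_m=V_{m-1}^{b_m}V_{m-2}$ is $V_{m-1}^{b_m-1}V_{m-2}$.

(c) Again $N=N_{m-1}<r-1$, and now $s=q_{m-2}$. By Lemma \ref{quotients} with $j=m-1$, we get $|B|=ts$. Moreover $t\le d_{m-1}+1$, and $V_m=V_{m-1}V_{m-2}$ ends with $V_{m-2}^{d_{m-1}+1}$.
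\end{proof}

\section{Appendix: greedy representations}

\begin{proof}[Proof of Proposition \ref{greedy}]
(i) The cases $j=0,1$ are clear, since $q_0=1$ and $q_1=b_1+1$. Let $j\ge2$ and argue by induction. If $d_j<b_j$, then $N_j\le(b_j-1)q_{j-1}+q_{j-1}-1<q_j-1$. If $d_j=b_j$, then $d_{j-1}=0$ and $q_j-1-N_j=q_{j-2}-1-N_{j-2}$, so both assertions follow from the case $j-2$.

(ii) By (i), the equalities $N_j=d_jq_{j-1}+N_{j-1}$ must be Euclidean divisions, which proves uniqueness. Conversely, perform these divisions for $j=m,\ldots,1$, starting from $N_m=N$; they end with $N_0=0$. Since $N_j<q_j\le(b_j+1)q_{j-1}$, we have $d_j\le b_j$. If $j\ge2$ and $d_j=b_j$, then $N_{j-1}<q_{j-2}$, whence $d_{j-1}=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BoR} J.-P. Borel and C. Reutenauer, On Christoffel classes, {\it RAIRO Theor. Inform. Appl.} 40 (2006), 15--27.

\bibitem{BL} Y. Bugeaud and M. Laurent, Combinatorial structure of Sturmian words and continued fraction expansions of Sturmian numbers, arXiv:2104.09239.

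\bibitem{BR} Y. Bugeaud and C. Reutenauer, On the conjugates of Christoffel words, {\it Discrete Math. Theor. Comput. Sci.} 27:3 (2025), \#20; arXiv:2202.05486.

\bibitem{C} E. B. Christoffel, Observatio arithmetica, {\it Ann. Mat. Pura Appl.} 6 (1875), 148--152.

\bibitem{CS} J. D. Currie and K. Saari, Least periods of factors of infinite words, {\it RAIRO Theor. Inform. Appl.} 43 (2009), 165--178.

\bibitem{Fr} A. S. Fraenkel, Systems of numeration, {\it Amer. Math. Monthly} 92 (1985), 105--114.

\bibitem{GRS} D. Gabri\'c, N. Rampersad and J. Shallit, Shortest-border factorizations of Sturmian words, arXiv:2612.15745.

\bibitem{HN} L. Heged\"us and B. Nagy, On periodic properties of circular words, {\it Discrete Math.} 339 (2016), 1189--1197.

\bibitem{LR} S. Labb\'e and C. Reutenauer, A $d$-dimensional extension of Christoffel words, arXiv:1404.4021.

\bibitem{La} M. Lapointe, Study of Christoffel classes: normal form and periodicity, in {\it WORDS 2017}, Lecture Notes in Comput. Sci. 10432, Springer, 2017.

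\bibitem{L} M. Lothaire, {\it Algebraic Combinatorics on Words}, Cambridge University Press, 2002.

\bibitem{Pe} J. Peltom\"aki, Characterization of repetitions in Sturmian words: a new proof, arXiv:1411.5474.

\bibitem{P} G. Pirillo, A curious characteristic property of standard Sturmian words, in {\it Algebraic Combinatorics and Computer Science}, Springer, 2001.

\bibitem{Re} C. Reutenauer, {\it From Christoffel Words to Markoff Numbers}, Oxford University Press, 2019.

\end{thebibliography}

\end{document}
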